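\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\cD{{\mathcal D}}
\def\cP{{\mathcal P}}
\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\smatn{\mathbb S_n(\mathbb R)}
\def\smatng{\mathbb S_n(\mathbb R^g)}
\def\smatmg{\mathbb S_m(\mathbb R^g)}
\def\Rx{\mathbb R\langle x \rangle}

\begin{document}

\title{Quasi-Convex Free Polynomials via Midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a symmetric polynomial in freely non-commuting variables with
$p(0)=0$, and suppose that $\{X: A-p(X)\succ 0\}$ is convex for every positive
definite matrix $A$. Balasubramanian and McCullough proved that either $p$ is
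convex of degree at most two, or $-p$ is a hermitian sum of squares. This article
gives a short, self-contained proof of their theorem. Exchanging two blocks of a
direct sum turns quasi-convexity into the midpoint inequality, and two entries of
an evaluation at tridiagonal matrices then bound the degree. No derivatives are
used.
\end{abstract}

\maketitle

\section{Introduction}
Let $x=(x_1,\dots,x_g)$ be freely non-commuting variables. A
\textbf{free polynomial} is a finite real linear combination
\[
  p=\sum p_w w
\]
of words $w$ in $x$. These polynomials form an algebra $\Rx$ whose unit is the
empty word $\emptyset$. Reversing each word defines a linear involution ${}^*$, and
$p$ is \textbf{symmetric} when $p^*=p$. A \textbf{sum of squares} is a finite sum
$\sum h_j^*h_j$ with $h_j\in\Rx$. A polynomial is \textbf{linear} when it lies in
the span of $x_1,\dots,x_g$.

Write $\smatn$ for the real symmetric $n\times n$ matrices and $\smatng$ for the
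$g$-tuples of such matrices. Substituting $X\in\smatng$ for $x$ produces a matrix
$p(X)$ with transpose $p(X)^*=p^*(X)$. Direct sums of tuples are formed
coordinatewise, so that
\begin{equation}
 \label{eq:sum}
  p(X\oplus Y)=p(X)\oplus p(Y).
\end{equation}
As usual, $S\succ T$ (resp.\ $S\succeq T$) means that $S-T$ is positive definite
(resp.\ semidefinite). For symmetric $p$ and $A\in\smatn$, put
\[
  \cD(A)=\{X\in\smatng : A-p(X)\succ 0\}.
\]
Call $p$ \textbf{quasi-convex} when $p(0)=0$ and $\cD(A)$ is convex for all
positive definite $A$ of all sizes.

The purpose of this article is to give a simple proof of the following theorem.

\begin{theorem}[Balasubramanian and McCullough \cite{BM}]
 \label{thm:main}
Let $p$ be quasi-convex. Then $-p$ is a sum of squares, or there are linear
polynomials $\ell,s_1,\dots,s_g$ with
\begin{equation}
 \label{eq:form}
  p=\ell+\sum_j s_j^*s_j.
\end{equation}

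Suppose in addition that, for all sufficiently large $n$, some $B\in\smatn$ with
$B\not\succeq 0$ has $\cD(B)$ convex. Then $-p$ is a sum of squares exactly when
$p=0$.
\end{theorem}

\begin{remark}
The proof passes through the \textbf{midpoint inequality}
\begin{equation}
 \label{eq:mid}
  2\,p\Big(\frac{X+Y}{2}\Big)\preceq p(X)+p(Y)
  \qquad\text{for all $n$ and all } X,Y\in\smatng.
\end{equation}
The idea is that $p(X\oplus Y)$ and $p(Y\oplus X)$ give the same number when tested
against a vector $v\oplus v$. If the midpoint of these two tuples gives no larger a
number, then \eqref{eq:mid} follows. Quasi-convexity guarantees this when the number
is positive. Unless $-p$ is a sum of squares, a third direct summand can be added to
make it positive.
\end{remark}

\subsection{Related results and remarks}
The proof in \cite{BM} is a curvature argument. It identifies the boundary of
$\cD(A)$ and shows that the Hessian of $p$ is nonnegative on a large subspace of the
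clamped tangent plane. It then constructs boundary points with a linear independence
property. Two outside results finish the argument: a signature estimate for the
middle matrix of the Hessian \cite[Lemma 7.2]{DHM1}, and the analysis of positive
middle matrices in \cite{HM}. Dym, Helton and McCullough \cite{DHM2} extended this
method to polynomials in two classes of variables and obtained a matrix-valued
variant of Theorem \ref{thm:main} under different hypotheses. None of these steps is
needed below. For the related problem of deciding when a single free polynomial
inequality describes a convex set, see \cite{HKMV}.

The passage from quasi-convexity to \eqref{eq:mid} has classical antecedents.
Benoist, Borwein and Popovici \cite{BBP} characterized quasi-convexity with respect
to a cone by testing against extreme directions of the dual cone. Lemma
\ref{lem:scalar} is a version of that principle, and the matrix $A$ in its proof is
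the one used for eigenvectors in \cite[Section 4]{BM}. Debreu and Koopmans \cite{DK}
showed that in a quasi-convex sum of nonconstant functions of separate variables, at
most one summand fails to be convex; see also \cite{CL}. The exchange of blocks
corresponds to the elementary case of two equal summands. The observation made here
is that \eqref{eq:sum} always supplies two equal summands.

A symmetric $p$ is \textbf{matrix convex} when
$p(tX+(1-t)Y)\preceq tp(X)+(1-t)p(Y)$ for $0\le t\le 1$ and all tuples $X,Y$ of a
common size. Helton and McCullough \cite{HM} proved, by studying the Hessian, that
such a $p$ has degree at most two. Another proof, valid for entire functions and
based on L\"owner's theorem, is in \cite{HPTV}, whose authors note that their
results do not imply Theorem \ref{thm:main}. Proposition \ref{prop:degree} reproves
the Helton--McCullough theorem by a direct substitution, which I have not seen used
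for this purpose. The matrices are a symmetrized form of the familiar staircase of
matrix units from the theory of polynomial identities \cite{R}. As in the middle
matrix argument, the contradiction comes from a zero on the diagonal of a positive
semidefinite matrix.

Two further results are quoted in \cite{BM} and are also used here. One is the sum of
squares theorem of Helton \cite{H} and McCullough \cite{M}. The other is the
Guralnick--Small lemma \cite{HHLM}, of which only the homogeneous case is needed.
Short proofs of both are included, so the article relies only on linear algebra and
basic facts about convex sets in finite dimensions.

The companion theorem of \cite{BM} follows as well.

\begin{theorem}[\cite{BM}]
 \label{thm:equiv}
Let $p$ be symmetric and put $\tilde p=p-p(0)$. Each of these statements implies the
others.
\begin{enumerate}[(i)]
 \item $\tilde p$ can be written as in \eqref{eq:form};
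 \item $p$ is matrix convex;
 \item the sets $\cD(A)$ are convex for all symmetric matrices $A$;
 \item $\tilde p$ is quasi-convex, and $-\tilde p$ is either zero or not a sum of
  squares.
\end{enumerate}
\end{theorem}

\subsection{Reader's guide}
Section \ref{sec:SoS} proves the second assertion of Theorem \ref{thm:main} and the
sum of squares theorem. Section \ref{sec:paths} derives \eqref{eq:form} from the
midpoint inequality. Section \ref{sec:sums} derives the midpoint inequality from
quasi-convexity and assembles the proofs. A reader who knows the sum of squares
theorem will find the whole proof of the first assertion in Sections \ref{sec:paths}
and \ref{sec:sums}.

%--------------------------

\section{The Sum of Squares Alternative}
\label{sec:SoS}

The second assertion of Theorem \ref{thm:main} is contained in the next proposition.
The scaling argument in its proof is that of \cite[Section 2]{BM}.

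\begin{proposition}
 \label{prop:B}
Suppose $p(0)=0$ and $-p$ is a nonzero sum of squares of degree $d$. If $n$ is a
multiple of $2d$, $B\in\smatn$, and $\cD(B)$ is convex, then $B\succ 0$.
\end{proposition}

The proof uses the homogeneous case of the Guralnick--Small lemma.

\begin{lemma}
 \label{lem:invertible}
If $q\in\Rx$ is nonzero and homogeneous of degree $d\ge 1$, then $q(X)$ is invertible
for some $X\in\mathbb S_{2d}(\R^g)$.
\end{lemma}

\begin{proof}
Index rows and columns by the integers modulo $d$. Let $S_j$ be the $d\times d$
weighted cyclic shift with $(k-1,k)$ entry $a_{j,k}$, where the $a_{j,k}$ are
commuting indeterminates. Then $q(S)$ is diagonal, with $(k,k)$ entry
\[
  \sum_{w=x_{j_1}\cdots x_{j_d}} q_w\, a_{j_1,k+1}\,a_{j_2,k+2}\cdots a_{j_d,k+d}.
\]
Distinct words contribute distinct monomials, so each diagonal entry is a nonzero
polynomial. Hence $T\mapsto\det q(T)$ is a nonzero polynomial function on
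$M_d(\CC)^g$.

Take coordinates with respect to a basis of $M_d(\CC)$ consisting of hermitian
matrices. A nonzero polynomial cannot vanish at every point with real coordinates, so
$q(X)$ is invertible for some tuple $X$ of hermitian matrices. Regarded as real
linear maps on $\CC^d=\R^{2d}$, the $X_j$ are symmetric and $q(X)$ is still
invertible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
Let $q$ be the homogeneous part of $-p$ of degree $d$, and note that $d\ge1$. By
Lemma \ref{lem:invertible} and \eqref{eq:sum}, there is an $X\in\smatng$ for which
$q(X)$, and hence $q(-X)$, is invertible. Now
\[
  \lim_{t\to+\infty} t^{-d}\big(B-p(\pm tX)\big)=q(\pm X)
  =\lim_{t\to+\infty} -t^{-d}p(\pm tX)\succeq 0 .
\]
Being invertible, both matrices $q(\pm X)$ are positive definite. So $tX$ and $-tX$
lie in $\cD(B)$ for large $t$. Their midpoint $0$ lies there too, which says that
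$B\succ0$.
\end{proof}

\subsection{When the alternative fails}
The assumption that $-p$ is not a sum of squares will be used only through the
following theorem. The proof is the standard separation argument (see \cite{M,MP})
and is included for completeness.

\begin{theorem}[Helton \cite{H}, McCullough \cite{M}]
 \label{thm:sos}
If $q\in\Rx$ is symmetric and not a sum of squares, then
$\langle q(Z)u,u\rangle<0$ for some $m$, some $Z\in\smatmg$ and some $u\in\R^m$.
\end{theorem}

\begin{proof}
Let $d=\deg q$ and let $\cP_k$ be the space of polynomials of degree at most $k$. No
nonzero $h\in\Rx$ vanishes at every symmetric tuple: if $h$ is not constant, apply
Lemma \ref{lem:invertible} to its top degree part and scale the tuple. Since $\cP_d$
is finite dimensional, finitely many tuples suffice to detect all its nonzero
elements. Let $W$ be their direct sum and put $L_0(r)=\operatorname{tr}r(W)$. Then
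$L_0(h^*h)>0$ for $0\ne h\in\cP_d$.

The set $\{h^*h: h\in\cP_d,\ L_0(h^*h)=1\}$ is therefore compact. Its convex hull is
compact and lies in the hyperplane $L_0=1$, so it generates a closed cone. This cone
consists of the sums of squares of elements of $\cP_d$ and so omits $q$. Hence some
linear functional $L_1$ on $\cP_{2d+1}$ is nonnegative on the cone and negative at
$q$. For small $\epsilon>0$, the functional $L(r)=L_1(r+r^*)+\epsilon L_0(r)$
satisfies
\[
  L(r^*)=L(r),\qquad L(q)<0,\qquad L(h^*h)>0\quad(0\ne h\in\cP_d).
\]
Give $\cP_d$ the inner product $\langle a,b\rangle=L(b^*a)$, and define symmetric
operators $Z_j$ on it by $\langle Z_ja,b\rangle=L(b^*x_ja)$. Then $Z_ja=x_ja$
whenever $\deg a<d$. With $u=\emptyset$ it follows that $q(Z)u=q$, and
$\langle q(Z)u,u\rangle=L(q)<0$.
\end{proof}

%--------------------------

\section{Paths and the Degree}
\label{sec:paths}

The next proposition is the theorem of Helton and McCullough \cite{HM}, in midpoint
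form.

\begin{proposition}
 \label{prop:degree}
If $p$ is symmetric, $p(0)=0$ and \eqref{eq:mid} holds, then $p$ has the form
\eqref{eq:form}.
\end{proposition}

\begin{proof}
Suppose $p$ has degree $d\ge3$, and choose a word $w=x_{j_1}\cdots x_{j_d}$ with
$p_w\ne0$. Consider the path with vertices $0,1,\dots,d$. Label the edge between
$k-1$ and $k$ with the letter $x_{j_k}$. Give the last two edges weight $t\in\R$ and
all others weight $1$. Let $X_j(t)$ be the weighted adjacency matrix of the edges
labeled $x_j$. Explicitly, if $e_0,\dots,e_d$ is the standard basis of $\R^{d+1}$,
then
\[
  X_j(t)=\sum_{k:\ j_k=j} c_k\,(e_{k-1}e_k^*+e_ke_{k-1}^*),
  \qquad (c_1,\dots,c_d)=(1,\dots,1,t,t).
\]

By the rule for matrix multiplication, the $(0,k)$ entry of $p(X(t))$ is a sum over
the walks from $0$ to $k$ of length at most $d$. Each walk contributes the product of
its weights times the coefficient in $p$ of the word it spells. Only one such walk
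ends at $d$, and it spells $w$. A walk from $0$ to $0$ that uses one of the last two
edges must visit $d-1$, so its length is at least $2(d-1)>d$. Therefore
\[
  p(X(t))_{0,d}=p_wt^2, \qquad\text{while } p(X(t))_{0,0}
  \text{ does not depend on } t.
\]
Since $X(0)$ is the midpoint of $X(1)$ and $X(-1)$, inequality \eqref{eq:mid} gives
\[
  \Delta=p(X(1))+p(X(-1))-2p(X(0))\succeq0 .
\]
But $\Delta_{0,0}=0$ and $\Delta_{0,d}=2p_w\ne0$, which is impossible for a positive
semidefinite matrix.

Thus $p=\ell+\sum_{i,k} C_{ik}x_ix_k$, with $\ell$ linear and $C$ a real symmetric
$g\times g$ matrix. Taking $n=1$ and $Y=-X$ in \eqref{eq:mid} shows that
$C\succeq0$. Factor $C=R^*R$ and set $s_j=\sum_k R_{jk}x_k$ to obtain
\eqref{eq:form}.
\end{proof}

%--------------------------

\section{Direct Sums and Midpoints}
\label{sec:sums}

For $X\in\smatng$ and $v\in\R^n$, write
\[
  f(X,v)=\langle p(X)v,v\rangle .
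\]

\begin{lemma}
 \label{lem:scalar}
Let $p$ be quasi-convex, $X,Y\in\smatng$, $v\in\R^n$ and $c>0$. If $f(X,v)<c$ and
$f(Y,v)<c$, then $f(\frac{X+Y}{2},v)<c$.
\end{lemma}

\begin{proof}
The case $v=0$ is trivial, so after rescaling $v$ and $c$ assume $\|v\|=1$. For
$\mu>0$, define a positive definite matrix $A$ in block form on
$\R v\oplus v^\perp$ by
\[
  A=\begin{pmatrix} c&0\\0&\mu I\end{pmatrix},
  \qquad\text{and write}\qquad
  A-p(X)=\begin{pmatrix}\delta&b^*\\ b&\mu I-T\end{pmatrix}.
\]
Here $\delta=c-f(X,v)>0$, and $\delta,b,T$ do not depend on $\mu$. The Schur
complement $\mu I-T-\delta^{-1}bb^*$ is positive definite for large $\mu$, and then
$X\in\cD(A)$. The same applies to $Y$. For large $\mu$ the convex set $\cD(A)$ thus
contains $\frac{X+Y}{2}$, and so $f(\frac{X+Y}{2},v)<\langle Av,v\rangle=c$.
\end{proof}

\begin{proposition}
 \label{prop:swap}
If $p$ is quasi-convex and $f(Z,u)>0$ for some $Z\in\smatmg$ and $u\in\R^m$, then
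\eqref{eq:mid} holds.
\end{proposition}

\begin{proof}
Fix $X,Y\in\smatng$ and $v\in\R^n$, and let $M=\frac{X+Y}{2}$. Replacing $u$ by a
large multiple, arrange that
\[
  a=f(X,v)+f(Y,v)+f(Z,u)>0 .
\]
By \eqref{eq:sum}, at the vector $v\oplus v\oplus u$ both of the tuples
\[
  X\oplus Y\oplus Z \qquad\text{and}\qquad Y\oplus X\oplus Z
\]
give $f$ the value $a$. Their midpoint is $M\oplus M\oplus Z$. Lemma
\ref{lem:scalar}, applied with every $c>a$, yields
\[
  2f(M,v)+f(Z,u)\le a .
\]
Cancelling $f(Z,u)$ leaves $2f(M,v)\le f(X,v)+f(Y,v)$. As $v$ was arbitrary, this is
\eqref{eq:mid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $-p$ is not a sum of squares, Theorem \ref{thm:sos} with $q=-p$ provides $Z$ and
$u$ such that $f(Z,u)>0$. Proposition \ref{prop:swap} then gives \eqref{eq:mid}, and
Proposition \ref{prop:degree} gives \eqref{eq:form}.

For the second assertion, suppose $-p$ were a nonzero sum of squares of degree $d$.
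Proposition \ref{prop:B}, with $n$ a large multiple of $2d$, would force $B\succ0$,
contrary to $B\not\succeq0$. Conversely, $0$ is a sum of squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
A linear polynomial $s$ is symmetric and, for $0\le t\le 1$, satisfies
\[
  t\,s(X)^2+(1-t)\,s(Y)^2-s(tX+(1-t)Y)^2=t(1-t)\,s(X-Y)^2\succeq 0 .
\]
So (i) implies (ii), and (ii) implies (iii) by the definitions. If $p$ satisfies
(iii), then so does $\tilde p$, and (iv) follows from Proposition \ref{prop:B}
applied to $\tilde p$ with $B=-I$. Finally, Theorem \ref{thm:main} shows that (iv)
implies (i).
\end{proof}

\end{document}
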